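\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prp}[thm]{Proposition}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{exs}[thm]{Examples}
\numberwithin{equation}{section}

\newcommand{\aro}{\longrightarrow}
\newcommand{\cx}{\mathcal X}
\newcommand{\cz}{\mathcal Z}
\newcommand{\cn}{\mathcal N}
\newcommand{\co}{\mathcal O}
\newcommand{\ci}{\mathcal I}
\newcommand{\ce}{\mathcal E}
\newcommand{\cl}{\mathcal L}
\newcommand{\cv}{\mathcal V}
\newcommand{\cs}{\mathcal S}
\newcommand{\gm}{\mathfrak m}
\newcommand{\PP}{\mathbb P}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\FD}{\Pi^{\rm FD}}
\newcommand{\pN}{\pi^{\rm N}}
\newcommand{\Fdiv}{\mathbf{Fdiv}}
\newcommand{\pr}{\mathrm{pr}}
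\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Aut}{Aut}

\begin{document}

\title[Group schemes of adequate quotients]{On the fundamental group schemes of adequate quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In positive characteristic, we show that the $F$-divided fundamental group scheme of an adequate moduli space is that of the stack modulo the stabilizers. This extends the analogue of Armstrong's theorem due to Biswas, Hai and dos Santos to non-normal schemes and to infinite groups, and it determines the kernel which that theorem leaves open. For Nori's fundamental group scheme we extend the computation of the cokernel, and we show that the formula for the kernel holds for all actions of a finite group on smooth projective varieties exactly when the order of the group is prime to the characteristic.
\end{abstract}
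\maketitle

\section{Introduction}

This paper determines the $F$-divided fundamental group scheme of a quotient, and finds how much of the answer remains true for Nori's fundamental group scheme. The model comes from topology.

\begin{thm}[Armstrong \cite{Ar}]
Let a group $G$ act discontinuously on a locally compact metric space $T$ which is path connected and simply connected. Then $\pi_1(T/G)\simeq G/I$, where $I$ is generated by the elements that fix a point.
\end{thm}

Let $k$ be algebraically closed of characteristic $p>0$. Suppose that a \emph{finite} group $G$ acts on a \emph{normal} variety $Y$ with quotient $X$. Biswas, Hai and dos Santos \cite[Theorems 6.1 and 9.1]{BHS} proved that the sequence of $F$-divided fundamental group schemes
\begin{equation}\label{old}
\FD(Y)\aro\FD(X)\aro G/I\aro1
\end{equation}
is exact. They proved the same for the essentially finite fundamental group scheme when $Y$ is moreover connected by chains of proper curves (CPC). These results do not describe the kernel of the first arrow, so they determine the group scheme of $X$ only in special cases.

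Our setting is the following. A group scheme $G$ acts on a connected scheme $Y$, both locally of finite type over $k$, and $q:Y\to X$ is an \emph{adequate quotient}: this means that $[Y/G]\to X$ is an adequate moduli space in the sense of Alper \cite{Al14}. Quotients by finite group schemes and the quotients of geometric invariant theory (GIT) by reductive groups are of this kind. So are quotients of finite type by proper actions of infinite discrete groups. Let $I\subset G(k)$ be generated by $G^0(k)$ and the elements that fix a point, and put
\[
\Gamma=G(k)/I .
\]
We write $\Gamma^{\rm alg}$ for the pro-algebraic hull of $\Gamma$ over $k$ and $\widehat\Gamma$ for its profinite completion. If $G$ is of finite type, both are the finite group $\Gamma$.

The difficulty is that taking invariants is not exact. Kempf's descent lemma (\cite[Th\'eor\`eme 2.3]{DN}, \cite[Theorem 10.3]{Al13}) therefore fails: an equivariant vector bundle on whose fibres the stabilizers act trivially need not descend. Two facts replace it. The first is a theorem on formal functions, which shows that a vector bundle on a reduced stack descends once it is trivial on \emph{all} infinitesimal neighbourhoods of the closed points. The second is that $F$-divided sheaves do not see infinitesimal thickenings. Finite torsors do see them, and this is where the two theories part.

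The paper is arranged as follows. Section \ref{s:adequate} recalls adequate moduli spaces, and Section \ref{s:formal} proves the theorem on formal functions. Sections \ref{s:fdiv} and \ref{s:stack} treat $F$-divided sheaves on stacks. Section \ref{s:main} contains the main result; see Theorems \ref{A} and \ref{B}.

\begin{thm*}
\textup{(1)} Let $\cx$ be a connected algebraic stack of finite type over $k$ with adequate moduli space $X$. Then
\[
\FD(X)=\FD(\cx)/N,
\]
where $N$ is the closed normal subgroup scheme generated by the images of the finite groups $\pi_0(\Aut(x))$, for $x$ a closed point of $\cx$.

\textup{(2)} For every adequate quotient $q:Y\to X$, the sequence
\[
\FD(Y)\aro\FD(X)\aro\Gamma^{\rm alg}\aro1
\]
is exact. The kernel of the first arrow is the inverse image of the subgroup scheme $N$ of $\FD([Y/G])$.
\end{thm*}

Nothing is assumed to be normal, reduced or proper. If $\FD(Y)=1$ we get $\FD(X)=\Gamma^{\rm alg}$, which is Armstrong's statement with infinite groups allowed. We also deduce that a smooth projective variety has the same $F$-divided fundamental group scheme as each of its non-empty GIT quotients by a connected reductive group (Corollary \ref{git}). For the \'etale fundamental group this is a theorem of Biswas, Hogadi and Parameswaran \cite{BHP}.

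Section \ref{s:nori} turns to Nori's group scheme $\pN$, which on CPC varieties is the essentially finite one; see Theorems \ref{C} and \ref{D}.

\begin{thm*}
\textup{(1)} If $Y$ is reduced and $G$ is smooth, then for every adequate quotient the sequence
\[
\pN(Y)\aro\pN(X)\aro\widehat\Gamma\aro1
\]
is exact.

\textup{(2)} Let $G$ be a finite group. The kernel of $\pN([Y/G])\to\pN(Y/G)$ is normally generated by the stabilizers for all smooth projective $G$-varieties $Y$ if and only if $p\nmid|G|$.
\end{thm*}

So the formula for the kernel is false for $\pN$. Proposition \ref{torsors} gives the criterion that takes its place, and Proposition \ref{nonsmooth} treats non-smooth groups acting on CPC varieties. Examples \ref{exs} show that smoothness is needed in (1), and that adequate quotients cannot be replaced by geometric ones in either theorem.

We end with the relation to earlier work. The shape of our main formula is that of Noohi's theorem on the \'etale fundamental group of a moduli space \cite{Noo}. Biswas and Borne \cite{BB} compare the Nori fundamental gerbes of a stack and of its \emph{good} moduli space, where Kempf's lemma is available. For free actions of finite group schemes, see \cite{ABETZ,LW}. The $S$-fundamental group scheme of GIT quotients, which we do not consider, is studied in \cite{NF}.

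On the $F$-divided side, the recent papers \cite{SZ,LZ,La} concern morphisms of projective varieties, open immersions, Bhatt's $h$-descent, and proper morphisms with connected fibres. The closest to us is Langer's descent theorem for proper morphisms \cite[Section 2]{La}. Its proof already combines formal functions with invariance under thickenings, an invariance that goes back to Gieseker \cite[Proposition 1.5]{Gi}. In our situation $\cx\to X$ need not be proper, and one must complete along the closed point, not along the whole fibre. For quotients of affine schemes by reductive groups, such a theorem on formal functions, in all cohomological degrees, is part of a conjecture of Alper, Hall and Lim \cite[Conjecture 1.1]{AHL}. They prove that conjecture when the ring of invariants is artinian or the action is trivial. We treat only global sections of vector bundles on reduced stacks, but we need no presentation of the stack as a quotient.

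\subsection*{Notations and standard terminology}
\begin{enumerate}
\item The field $k$ is algebraically closed of characteristic $p>0$. A \emph{variety} is an integral separated $k$-scheme of finite type. An open subset of a variety is \emph{big} if its complement has codimension at least two.
\item Algebraic stacks and spaces have quasi-compact and separated diagonal. Unless otherwise said they are of finite type over $k$. The scheme $Y$ and the group scheme $G$ are only required to be locally of finite type.
\item Points are $k$-points, except in Section \ref{s:formal}. If $x$ is a closed point of a stack $\cx$, the reduced closed substack supported at $x$ is $B\Aut(x)$. Its ideal is $\ci_x$, and $\cx_{x,n}$ is the closed substack defined by $\ci_x^n$.
\item A \emph{quotient morphism} of affine group schemes is a faithfully flat homomorphism. A sequence $A\to B\to C\to1$ is \emph{exact} if $B\to C$ is a quotient morphism whose kernel is the image of $A$. In particular this image is normal.
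\item For an abstract group $\Delta$, the group scheme $\Delta^{\rm alg}$ is the Tannakian dual of the category of finite dimensional $k$-representations of $\Delta$. We use Tannakian duality as in \cite{DM}.
\item The homomorphism of fundamental group schemes induced by $f$ is $f_\natural$. Base points are chosen compatibly and often omitted.
\end{enumerate}

\section{Preliminaries on adequate moduli spaces}\label{s:adequate}

\begin{dfn}[\cite{Al14}]
A morphism $\pi:\cx\to X$ from an algebraic stack to an algebraic space is an \emph{adequate moduli space} if $\co_X=\pi_*\co_\cx$ and the following holds. For every surjection $\mathcal A\to\mathcal B$ of quasi-coherent $\co_\cx$-algebras, each section of $\pi_*\mathcal B$ over an affine \'etale $X$-scheme has a power that lifts to $\pi_*\mathcal A$.

A $G$-invariant morphism $q:Y\to X$ is an \emph{adequate quotient} if $[Y/G]$ satisfies our conventions on stacks and $[Y/G]\to X$ is an adequate moduli space.
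\end{dfn}

GIT quotients by reductive groups and coarse moduli spaces of stacks with finite inertia are adequate moduli spaces \cite[Introduction]{Al14}. We shall use the following properties, valid for stacks of finite type over any noetherian ring \cite[Main Theorem and Lemma 5.2.11]{Al14}.
\begin{enumerate}
\item[(A1)] The morphism $\pi$ is surjective and closed, and disjoint closed subsets have disjoint images. So there is exactly one closed point of $\cx$ above each closed point of $X$. If $X$ is a local scheme, every non-empty closed subset of $\cx$ contains this point.
\item[(A2)] Adequate moduli spaces are stable under flat base change.
\item[(A3)] Let $X=\Spec A$ and let $\cs$ be a quasi-coherent $\co_\cx$-algebra of finite type. Then $\Spec_\cx\cs\to\Spec H^0(\cs)$ is an adequate moduli space and $H^0(\cs)$ is a finitely generated $A$-algebra. If $\mathcal M$ is a quasi-coherent $\cs$-module of finite type, then $H^0(\mathcal M)$ is a finite $H^0(\cs)$-module.
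\end{enumerate}

By the projection formula, $\pi^*$ is fully faithful on vector bundles. A vector bundle on $\cx$ \emph{descends} if it lies in the essential image. This may be checked \'etale locally on $X$, because $\pi_*$ commutes with flat base change.

\begin{lem}\label{generated}
Suppose that $X$ is affine. Let $\cv$ be a vector bundle on $\cx$ such that $H^0(\cx,\cv)\to x^*\cv$ is surjective for every closed point $x$. Then $\cv$ descends.
\end{lem}

\begin{proof}
Choose $\co_\cx^r\to\cv$ which is an isomorphism at $x$. The locus where it is not an isomorphism is closed and misses $x$. By (A1), its image is closed and misses $\pi(x)$. Hence $\cv$ is trivial above a neighbourhood of $\pi(x)$, and these neighbourhoods cover $X$.
\end{proof}

\section{Formal functions along a closed point}\label{s:formal}

This section is devoted to the following result.

\begin{thm}\label{formal}
Let $\cx$ be a reduced stack with adequate moduli space $\Spec A$. Let $x$ be a closed point with ideal $\ci$, and let $\cv$ be a vector bundle on $\cx$. If $(s_n)\in\varprojlim_nH^0(\cv/\ci^n\cv)$, then each $s_n$ lifts to $H^0(\cx,\cv)$.
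\end{thm}

The main case is $\cv=\co_\cx$, and it takes two lemmas. Let $\gm\subset A$ be the ideal of $\pi(x)$, let $R$ be the $\gm$-adic completion of $A$, and put $\cx'=\cx\otimes_AR$. This stack is reduced, since $A\to R$ is a regular homomorphism. By (A2) its adequate moduli space is $\Spec R$, and by (A1) each of its non-empty closed subsets contains $x$. We keep the letter $\ci$ for $\ci\co_{\cx'}$. Since $\gm\co_\cx\subset\ci$, the base change does not alter $\co/\ci^n$. Consider the $R$-algebra
\[
B=\varprojlim_nH^0(\cx',\co/\ci^n).
\]

\begin{lem}\label{finite}
The $R$-module $B$ is finite.
\end{lem}

\begin{proof}
Put $J_n=H^0(\cx',\ci^n)\subset R$, and apply (A3) to the Rees algebra $\bigoplus_n\ci^n$. We find that $S=\bigoplus_nJ_n$ is a finitely generated $R$-algebra and that $M=\bigoplus_nH^0(\ci^n/\ci^{n+1})$ is a finite $S$-module. Let $S$ be generated in degrees at most $d$. As $J_n\subset\gm R$ for $n>0$, we have
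\begin{equation}\label{small}
J_n\subset\gm^{\lceil n/d\rceil}R .
\end{equation}

Let $B_n$ be the kernel of $B\to H^0(\co/\ci^n)$. Then $J_iB_n\subset B_{n+i}$, and $\bigoplus_nB_n/B_{n+1}$ is a graded $S$-submodule of $M$. It is therefore generated by the classes of finitely many elements $e_i\in B_{d_i}$. Given $b\in B$, we can now choose inductively $a_{i,j}\in J_{j-d_i}$, with $a_{i,j}=0$ for $j<d_i$, so that
\[
b-\sum_i\sum_{j<n}a_{i,j}e_i\in B_n\qquad\text{for all }n.
\]
By \eqref{small} the series $a_i=\sum_ja_{i,j}$ converge in $R$. Since $\gm^nB\subset B_n$ and $\bigcap_nB_n=0$, we get $b=\sum_ia_ie_i$.
\end{proof}

\begin{lem}\label{onto}
The homomorphism $R\to B$ is surjective.
\end{lem}

\begin{proof}
Let $b=(b_n)\in B$. By Lemma \ref{finite} it is a root of a monic polynomial over $R$. Choose a non-zero finite free $R$-algebra $D$ over which this polynomial splits as $\prod_i(T-c_i)$. Let $\cn$ be the normalization of $(\cx'\otimes_RD)_{\rm red}$. The morphism $\nu:\cn\to\cx'$ is surjective, and it is finite because $R$ is excellent. As $\cx'$ is reduced, $\co_{\cx'}\to\nu_*\co_\cn$ is injective.

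Let $\cn_0$ be a connected component of $\cn$. By (A3), its adequate moduli space is the spectrum of a finite $R$-algebra without non-trivial idempotents. Such an algebra is local, because $R$ is complete. By (A1), there is a point $z$ of $\cn_0$ which belongs to every non-empty closed subset. It lies above $x$.

Choose a smooth morphism $U\to\cn_0$ from an affine scheme and a point $u\in U$ above $z$. The local ring $\co_{U,u}$ is excellent and normal. Its $\ci$-adic completion is then local and normal \cite[Theorem 79]{Ma}, hence a domain. In this domain $\prod_i(b-c_i)=0$, so $b=c_i$ there for some $i$. Thus, for every $n$, the section $b_n-c_i$ of $\co_{\cn_0}/\ci^n\co_{\cn_0}$ has zero germ at $u$. Its support is closed and misses $z$, so the section is zero.

Doing this on each component, we obtain $\beta\in H^0(\cx',\nu_*\co_\cn)$ with
\[
\beta\equiv b_n\pmod{\ci^n\nu_*\co_\cn}\qquad\text{for all }n.
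\]
The image of $\beta$ in the coherent sheaf $\mathcal Q=\nu_*\co_\cn/\co_{\cx'}$ lies in $\ci^n\mathcal Q$ for all $n$. By Krull's intersection theorem on a smooth chart, its support misses $x$, and so is empty. Hence $\beta\in H^0(\co_{\cx'})=R$. Finally, the Artin--Rees lemma gives an integer $c$ such that $\co_{\cx'}\cap\ci^{n+c}\nu_*\co_\cn\subset\ci^n$ for all $n$. Applied to $\beta-b_{n+c}$, this shows that $\beta$ has image $b_n$ in $H^0(\co/\ci^n)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{formal}]
The map $R\to H^0(\co/\ci^n)$ factors through $R/\gm^nR=A/\gm^n$. So Lemma \ref{onto} settles the case $\cv=\co_\cx$.

In general, put $\cs=\Sym\cv$. The stack $\Spec_\cx\cs$ is reduced, and has an affine adequate moduli space by (A3). The image of $x$ under the zero section is a closed point, with ideal $\mathcal J=\ci\oplus\bigoplus_{j>0}\Sym^j\cv$. The part of degree one of $\cs/\mathcal J^{n+1}$ is $\cv/\ci^n\cv$. Hence $(s_n)$ defines an element of $\varprojlim H^0(\cs/\mathcal J^{n+1})$. By the first case $s_n$ lifts to $H^0(\cs)$, and the component of degree one of a lift is the required section.
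\end{proof}

\begin{cor}\label{kempf}
Let $\cx$ be reduced with adequate moduli space $X$, and let $\cv$ be a vector bundle on $\cx$.
\begin{enumerate}
\item Suppose that $X$ is affine, and let $x$ be a closed point. If $\cv$ is trivial on $\cx_{x,n}$ for all $n$, then $H^0(\cx,\cv)\to x^*\cv$ is surjective.
\item The bundle $\cv$ descends if and only if it is trivial on $\cx_{x,n}$ for all closed points $x$ and all $n$.
\end{enumerate}
\end{cor}

\begin{proof}
(1) The spaces $H^0(\cv/\ci_x^n\cv)$ have finite dimension by (A3). The liftings to them of a given vector of $x^*\cv$ form an inverse system of non-empty affine spaces of finite dimension. The images of the transition maps stabilize, so the limit is non-empty. Now apply Theorem \ref{formal}.

(2) The condition is necessary because $\cx_{x,n}\to X$ factors through a local artinian scheme. For the converse we may assume $X$ affine, since an \'etale base change does not alter the $\cx_{x,n}$. Then (1) and Lemma \ref{generated} apply.
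\end{proof}

\section{Preliminaries on $F$-divided sheaves over stacks}\label{s:fdiv}

Let $\cx$ be a stack, or a scheme locally of finite type. An $F$-divided sheaf $\ce=\{\ce_n,\sigma_n\}$ on $\cx$ is a sequence of coherent sheaves with isomorphisms $\sigma_n:F^*\ce_{n+1}\to\ce_n$, where $F$ is the absolute Frobenius. The $\ce_n$ are vector bundles, and kernels and cokernels are formed term by term. These facts are local, and are proved in \cite[Section 4]{BHS} following \cite{dS07}; see also \cite{TZ}.

If $\cx$ is connected, each point $x$ gives a fibre functor $\omega_x:\ce\mapsto x^*\ce_0$ on the category $\Fdiv(\cx)$, with Tannakian group $\FD(\cx,x)$. In particular, two arrows which agree at one point are equal, and so are two subobjects with the same fibre at one point. We call this \emph{rigidity}.

A \emph{path} from $x$ to $x'$ is a tensor isomorphism $\omega_x\to\omega_{x'}$. Paths exist, because torsors under affine group schemes over $k$ are trivial \cite{Wi}. A path identifies $\FD(\cx,x)$ with $\FD(\cx,x')$, and another path changes the identification by an inner automorphism.

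\begin{lem}\label{thick}
Let $\cz\subset\cz'$ be a closed substack defined by a nilpotent ideal, $x$ a point, and $\ce\in\Fdiv(\cz')$. If $H^0(\cz,\ce_n|_\cz)\to x^*\ce_n$ is surjective for all $n$, then so is $H^0(\cz',\ce_n)\to x^*\ce_n$.
\end{lem}

\begin{proof}
For large $a$, the endomorphism $f\mapsto f^{p^a}$ of $\co_{\cz'}$ factors through a homomorphism $\co_\cz\to\co_{\cz'}$. Hence
\[
\ce_n\simeq F^{a*}\ce_{n+a}=(\ce_{n+a}|_\cz)\otimes_{\co_\cz}\co_{\cz'} .
\]
If sections $s_i$ of $\ce_{n+a}|_\cz$ form a basis at $x$, so do the sections $s_i\otimes1$ of $\ce_n$.
\end{proof}

The group scheme $\Aut(x)$ acts on the fibre at $x$ of every vector bundle. This defines a homomorphism $\iota_x:\Aut(x)\to\FD(\cx,x)$.

\begin{lem}\label{inertia}
Let $\ce\in\Fdiv(\cx)$. The action of $\Aut(x)$ on each $x^*\ce_n$ factors through $\pi_0(\Aut(x))$, and so does $\iota_x$. If the action on $x^*\ce_0$ is trivial, then the action on every $x^*\ce_n$ is trivial.
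\end{lem}

\begin{proof}
As $k$ is perfect, we can choose bases of the $x^*\ce_n$ which correspond under the $\sigma_n$. The matrix of the action on $x^*\ce_n$ is then obtained from that on $x^*\ce_{n+1}$ by raising the entries to the power $p$. So each entry $f$ is a $p^a$-th power for all $a$. For a point $h$ of $\Aut(x)$, the germ of $f-f(h)$ lies in every power of the maximal ideal of $h$, and hence is zero. Thus all entries are locally constant with values in $k$. The last assertion follows from the injectivity of the Frobenius of $k$.
\end{proof}

\section{The $F$-divided fundamental group scheme of a quotient: the case of the quotient stack}\label{s:stack}

Let $G$ act on the connected scheme $Y$, and let $u:Y\to\cx=[Y/G]$ be the projection. Write $a,\pr:G\times Y\to Y$ for the action and the second projection. By flat descent, an object of $\Fdiv(\cx)$ is an object $\ce$ of $\Fdiv(Y)$ with an isomorphism $\theta:\pr^*\ce\to a^*\ce$ satisfying the cocycle condition. We regard $\pi_0(G)=G(k)/G^0(k)$ as an abstract group. The next result extends \cite[Proposition 5.3]{BHS}, which deals with free actions of finite groups.

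\begin{prp}\label{stack}
For $y_0\in Y(k)$, there is an exact sequence
\[
\FD(Y,y_0)\stackrel{u_\natural}\aro\FD(\cx,y_0)\aro\pi_0(G)^{\rm alg}\aro1 .
\]
If $G$ is a finite group, then $u_\natural$ is a closed immersion.
\end{prp}

\begin{proof}
We first show that the image of $u_\natural$ is normal. Let $g\in G(k)$. The equivariant structures give a path $\theta_g$ from $y_0$ to $gy_0$ on $\cx$. It carries the image of $\FD(Y,y_0)$ onto that of $\FD(Y,gy_0)$, because $g$ is an automorphism of $Y$ and $\theta_g$ comes from an isomorphism $u\simeq u\circ g$. A path $\gamma_g$ from $y_0$ to $gy_0$ on $Y$ has the same property. Therefore $\lambda_g=\gamma_g^{-1}\theta_g\in\FD(\cx,y_0)(k)$ normalizes the image of $u_\natural$.

Let $M$ be an algebraic quotient of $\FD(\cx,y_0)$ and $H\subset M$ the image of $\FD(Y,y_0)$. By Chevalley's theorem \cite[16.1]{Wa}, the normalizer $N_M(H)$ is the stabilizer of a line $\ell$ in a representation of $M$. Let $(\ce,\theta)\in\Fdiv(\cx)$ correspond to this representation. As $H$ preserves $\ell$, this line is the fibre at $y_0$ of a subobject $\cl\subset\ce$ in $\Fdiv(Y)$. As $\lambda_g$ preserves $\ell$, we have
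\[
\theta_g(\ell)=\gamma_g(\ell)=\omega_{gy_0}(\cl).
\]
So the subobjects $\theta(\pr^*\cl)$ and $a^*\cl$ of $a^*\ce$ have the same fibre at $(g,y_0)$. Every connected component of $G\times Y$ contains such a point, and rigidity shows that the two subobjects are equal. Hence $\cl$ is a subobject in $\Fdiv(\cx)$. This means that $M$ preserves $\ell$, that is, $N_M(H)=M$. As $M$ is arbitrary, the image of $u_\natural$ is normal.

The representations of the cokernel are the pairs $(\ce,\theta)$ with $\ce=W\otimes_k\mathbf 1$ trivial. By rigidity, $\theta$ is given on each connected component of $G\times Y$ by an element of $\mathrm{GL}(W)(k)$. The cocycle condition says that these elements form a representation of $\pi_0(G)$, and arrows correspond to equivariant linear maps. So the cokernel is $\pi_0(G)^{\rm alg}$.

If $G$ is a finite group, each $\ce\in\Fdiv(Y)$ is a summand of the equivariant object $\bigoplus_gg^*\ce$. The last assertion follows from \cite[Proposition 2.21]{DM}.
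\end{proof}

\section{The $F$-divided fundamental group scheme of a quotient}\label{s:main}

We can now prove the main theorem, first for stacks and then for group actions.

\begin{thm}\label{A}
Let $\pi:\cx\to X$ be an adequate moduli space, with $\cx$ connected. Then $\pi^*$ identifies $\Fdiv(X)$ with the full subcategory of those $\ce\in\Fdiv(\cx)$ such that $\Aut(x)$ acts trivially on $x^*\ce_0$ for every closed point $x$.

Consequently $\pi_\natural:\FD(\cx,x_0)\to\FD(X,\pi(x_0))$ is a quotient morphism. Its kernel is the smallest closed normal subgroup scheme $N$ which contains the finite groups $\iota_x(\pi_0(\Aut(x)))$, for $x$ closed, transported to $x_0$ along arbitrary paths.
\end{thm}

\begin{proof}
The functor $\pi^*$ is fully faithful on vector bundles, hence on $F$-divided sheaves. The stabilizer of any point, closed or not, acts trivially on a pull-back.

Conversely, let $\ce$ satisfy the condition. It suffices to show that every $\ce_n$ descends, since the $\sigma_n$ then descend by full faithfulness. For this we may assume that $X$ is affine. Let $x$ be a closed point. By Lemma \ref{inertia}, all the $\ce_n$ are trivial on $B\Aut(x)$. Lemma \ref{thick}, applied to $B\Aut(x)\subset\cx_{x,m}$, shows that they are trivial on $\cx_{x,m}$ for every $m$. They are then also trivial on the infinitesimal neighbourhoods of $x$ in $\cx_{\rm red}$.

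By (A3), the stack $\cx_{\rm red}$ has an affine adequate moduli space. Corollary \ref{kempf}(1) shows that $H^0(\cx_{\rm red},\ce_n|_{\cx_{\rm red}})\to x^*\ce_n$ is surjective for all $n$. Lemma \ref{thick}, applied now to $\cx_{\rm red}\subset\cx$, gives the same for $H^0(\cx,\ce_n)$. By Lemma \ref{generated}, each $\ce_n$ descends.

The subcategory just described is the category of representations of $\FD(\cx,x_0)/N$, which gives the second assertion.
\end{proof}

\begin{thm}\label{B}
Let $q:Y\to X$ be an adequate quotient of a connected scheme $Y$ by $G$. Let $\Gamma=G(k)/I$, where $I$ is generated by $G^0(k)$ and the elements that fix a point. Then
\[
\FD(Y)\stackrel{q_\natural}\aro\FD(X)\aro\Gamma^{\rm alg}\aro1
\]
is exact, and $\ker q_\natural=u_\natural^{-1}(N)$, with $N\subset\FD([Y/G])$ as in Theorem \ref{A}.
\end{thm}

\begin{proof}
We have $q_\natural=\pi_\natural u_\natural$, so Theorem \ref{A} gives the kernel. The image of $u_\natural$ is normal by Proposition \ref{stack}, and $\pi_\natural$ is a quotient morphism. Hence the image of $q_\natural$ is normal.

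The representations of the cokernel are the objects of $\Fdiv([Y/G])$ which descend to $X$ and are trivial on $Y$. An object which is trivial on $Y$ comes from a representation $W$ of $\pi_0(G)$, and the stabilizer $G_y$ acts on its fibre through $G_y\to\pi_0(G)$. By Theorem \ref{A}, it descends exactly when all $G_y(k)$ act trivially on $W$, that is, when $W$ is a representation of $\Gamma$.
\end{proof}

For a finite group acting on a normal variety we recover \eqref{old}. The next two results depend on the knowledge of the kernel. For symmetric powers and the \'etale fundamental group, compare \cite{BH}. We recall some facts about a smooth variety $Z$.
\begin{enumerate}
\item[(F1)] If $Z'\subset Z$ is open and dense, then $\FD(Z')\to\FD(Z)$ is a quotient morphism (Kindler; see \cite[Proposition 4.8]{BHS}). If $Z'$ is big, it is an isomorphism \cite[Theorem 3.14]{Gi}.
\item[(F2)] $\FD(\PP^n)=1$ \cite[Theorem 2.2]{Gi}.
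\item[(F3)] If $M$ is a smooth projective variety, then $\FD(Z\times M)=\FD(Z)\times\FD(M)$. Indeed $\FD(M)\to\FD(Z\times M)\to\FD(Z)\to1$ is exact \cite{dS15}, and the projection to $M$ gives a retraction of the first arrow.
\end{enumerate}

\begin{cor}
In Theorem \ref{B}, let $G$ be a finite group which fixes a point $y_0$, and suppose that the fixed locus of each $g\in G$ is connected. Then $\FD(X)$ is the largest quotient of $\FD(Y,y_0)$ on which $G$ acts trivially. In particular, $\FD(\Sym^nM)$ is the abelianization of $\FD(M)$ for every smooth projective variety $M$ and every $n\ge2$.
\end{cor}

\begin{proof}
The equivariant objects on whose fibre at $y_0$ the group $G$ acts trivially correspond to the representations $\rho$ of $\FD(Y,y_0)$ with $\rho\circ g_\natural=\rho$ for all $g$. By rigidity, $g$ then acts trivially along the whole of its fixed locus. By Theorem \ref{A}, these are exactly the objects that descend. For the last assertion, let the symmetric group act on $M^n$ and use (F3).
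\end{proof}

\begin{cor}\label{git}
Let a smooth connected affine group $G$ act on a smooth projective variety $M$. Let $U\subset M$ be a non-empty invariant open subset with an adequate quotient $q:U\to X$, where $X$ is a proper scheme. Then the rational map $M\dashrightarrow X$ induces an isomorphism $\FD(M)\simeq\FD(X)$. In particular, this holds for $G$ reductive and any non-empty GIT quotient $X=M/\!/G$ defined by an ample linearization.
\end{cor}

\begin{proof}
Both groups are quotients of $\FD(U)$, by (F1) and Theorem \ref{B}. As $X$ is proper, $q$ extends to a big open subset of $M$, so $q_\natural$ factors through $\FD(M)$ by (F1). It remains to show that $\ce|_U$ comes from $X$ for every $\ce\in\Fdiv(M)$.

We first make $\ce$ equivariant. Fix a point $m_0$ of $M$. The variety $G$ is rational, so a dense open subset of $G$ is also open in some $\PP^n$. The orbit map $g\mapsto gm_0$ extends from this subset to a big open subset of $\PP^n$. By (F1) and (F2), it induces the trivial homomorphism $\FD(G)\to\FD(M)$. By (F3), the morphisms $a,\pr:G\times M\to M$ therefore induce the same homomorphism on the group schemes based at $(e,m_0)$ and $m_0$. So there is an isomorphism $\theta:\pr^*\ce\to a^*\ce$ which is the identity at $(e,m_0)$. The cocycle condition holds at $(e,e,m_0)$, hence everywhere by rigidity.

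By Theorem \ref{A} and Lemma \ref{inertia}, it is now enough to show that an element $g\in G(k)$ fixing a point $m$ acts trivially on $\omega_m(\ce)$. The Jordan components of $g$ also fix $m$, so we may assume that $g$ is semisimple or unipotent. Then $g$ lies in a smooth connected nilpotent subgroup $L$, namely a torus or the unipotent radical of a Borel subgroup. Choose smooth connected closed subgroups $1=L_0\subset\dots\subset L_s=L$ with $[L,L_{i+1}]\subset L_i$.

Let $Z$ be the connected component of the reduced fixed locus $M^g$ which contains $m$. We claim that $Z_i=Z\cap M^{L_i}$ is non-empty for all $i$. This is clear for $i=0$. Since $[L,L_{i+1}]\subset L_i$, the group $L_{i+1}$ preserves $M^g\cap M^{L_i}$. Being connected, it preserves the open and closed subset $Z_i$. If $Z_i\neq\emptyset$, Borel's fixed point theorem gives $Z_{i+1}\neq\emptyset$, which proves the claim.

Thus $Z$ contains a point $z$ fixed by $L$. By Lemma \ref{inertia}, the connected group $L$ acts trivially on $\omega_z(\ce)$. The automorphism of $\ce|_Z$ defined by $g$ is then the identity at $z$, hence at $m$ by rigidity.
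\end{proof}

\section{Nori's fundamental group scheme of a quotient}\label{s:nori}

A reduced connected pointed scheme or stack has a profinite group scheme $\pN$ which classifies pointed torsors under finite group schemes (\cite[Chapter II]{No}, \cite[Section 5]{BV}). Let $P$ be a pointed right $H$-torsor and $K$ the image of the corresponding homomorphism $\pN\to H$. Then $P$ has a pointed reduction to a subgroup scheme $K'$ if and only if $K\subset K'$, and this reduction is unique. For a CPC variety, $\pN$ is the essentially finite fundamental group scheme, and its representations form a full subcategory of the category of vector bundles \cite[Section 7]{BHS}.

\begin{thm}\label{C}
Let $q:Y\to X$ be an adequate quotient of a reduced connected scheme $Y$ by a smooth group scheme $G$, and let $\Gamma$ be as in Theorem \ref{B}. Then
\[
\pN(Y)\stackrel{q_\natural}\aro\pN(X)\aro\widehat\Gamma\aro1
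\]
is exact.
\end{thm}

Before the proof we describe the torsors that descend. For a finite torsor $P\to\cx$, we regard $\co_P$ as a vector bundle on $\cx$.

\begin{prp}\label{torsors}
Let $\pi:\cx\to X$ be an adequate moduli space, with $\cx$ reduced and connected. Then $\pN(\cx)\to\pN(X)$ is a quotient morphism. A torsor $P\to\cx$ under a finite group scheme $H$ comes from $X$ if and only if $\co_P$ is a trivial vector bundle on $\cx_{x,n}$ for all closed points $x$ and all $n$. If $H$ is constant, it is equivalent to ask that the stabilizers act trivially on the fibres of $P$.
\end{prp}

\begin{proof}
Let $P'$ be an $H$-torsor over $X$ and $K\subset H$. Since $P'/K$ is affine over $X$ and $\pi_*\co_\cx=\co_X$, every section of $P'/K$ over $\cx$ comes from $X$. This proves the first assertion.

Suppose that the vector bundle $\co_P$ descends. By full faithfulness, so do its algebra structure, the coaction of $\co(H)$, and the isomorphism $\co_P\otimes\co_P\simeq\co_P\otimes_k\co(H)$. Hence $P$ descends, and the second assertion follows from Corollary \ref{kempf}(2).

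Let $H$ be constant and let $\Aut(x)$ act trivially on the fibre. Then $P$ has a section over $B\Aut(x)$. This section extends to each $\cx_{x,n}$, because $P\to\cx$ is \'etale.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
Let $H$ be a finite quotient of $\pN(X)$ and $P$ the corresponding pointed torsor. Let $K\subset H$ be the image of $\pN(Y,y_0)$. The group $G$ acts on $P_Y=P\times_XY$, commuting with $H$. Write $p_0$ for the base point of $P_Y$ and $Q\subset P_Y$ for the pointed reduction to $K$.

For $g\in G(k)$, the translate $gQ$ is another reduction to $K$. Its fibre over $y_0$ contains a point $p_0h_g$ with $h_g\in H(k)$. Then $gQh_g^{-1}$ is a pointed reduction to $h_gKh_g^{-1}$, so $K\subset h_gKh_g^{-1}$. Comparing orders, we see that $h_g$ normalizes $K$. By uniqueness, $gQ=Qh_g$.

Let $K'\subset N_H(K)$ be the inverse image of $(N_H(K)/K)_{\rm red}$. It contains all the $h_g$, so the reduction $QK'$ is stable under $G(k)$. The corresponding $X$-morphism $s:Y\to P/K'$ thus satisfies $s(gy)=s(y)$ for all points $(g,y)$. Since $G\times Y$ is reduced and $P/K'$ is separated over $X$, the morphism $s$ is $G$-invariant. As $P/K'$ is affine over $X$, it descends to a section over $X$. This is a pointed reduction of $P$, so $K'=H$. In other words, $K$ is normal and $H/K$ is constant.

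It follows that the image of $q_\natural$ is normal and that its cokernel is a profinite group. Homomorphisms from the cokernel to a finite constant group $H$ classify the pointed $H$-torsors over $X$ which are trivial on $Y$. The pointed $H$-torsors over $[Y/G]$ which are trivial on $Y$ correspond to homomorphisms $\pi_0(G)\to H$. By Proposition \ref{torsors}, such a torsor comes from $X$ exactly when the homomorphism factors through $\Gamma$. Hence the cokernel is $\widehat\Gamma$.
\end{proof}

On CPC varieties one can also treat groups which are not smooth.

\begin{prp}\label{nonsmooth}
Let $q:Y\to X$ be an adequate quotient of a CPC variety by a group scheme $G$ of finite type. Then the image of $\pN(Y)\to\pN(X)$ is normal. The finite quotients of the cokernel are the finite quotients $G/J$ of $G$ such that the torsor $[Y/J]\to[Y/G]$ satisfies the criterion of Proposition \ref{torsors}.
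\end{prp}

\begin{proof}
Let $H$, $P$ and $K$ be as in the previous proof. Since $Y$ is CPC, restriction to the fibre $p_0H$ identifies $H^0(P_Y,\co)$ with the ring of $K$-invariants $\co(K\backslash H)$. We obtain a pointed $H$-equivariant morphism $\varphi:P_Y\to K\backslash H$. The group scheme $G$ acts on $H^0(P_Y,\co)$, commuting with $H$. It therefore acts on $K\backslash H$ through a homomorphism $\tau:G\to N_H(K)/K$, and $\varphi$ is $G$-equivariant.

Let $K'/K$ be the image of $\tau$. The morphism $P_Y\to K'\backslash H$ is $G$-invariant and has affine target, so it descends to $P$ by (A2). This gives a pointed reduction of $P$ to $K'$, whence $K'=H$. Thus $K$ is normal and $H/K=G/J$ with $J=\ker\tau$. Moreover, $\varphi$ identifies the pull-back of $P/K$ to $[Y/G]$ with $[Y/J]$.

Conversely, suppose that $G/J$ is finite and that $[Y/J]$ comes from $X$. We get a homomorphism $\pN(X)\to G/J$ which is trivial on $\pN(Y)$. If $H'$ is its image, the reduction to $H'$ gives a $G$-equivariant morphism $Y\to(G/J)/H'$. This morphism is constant, as $Y$ is reduced and connected. Hence $H'=G/J$.
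\end{proof}

It remains to ask whether Theorem \ref{A} holds for $\pN$. The stabilizer of a point acts on the fibre of an $H$-torsor through a homomorphism to $H$. To say that the stabilizers normally generate the kernel of $\pN(\cx)\to\pN(X)$ means that every finite torsor for which these homomorphisms are trivial comes from $X$.

\begin{thm}\label{D}
Let $G$ be a finite group. The kernel of $\pN([Y/G])\to\pN(Y/G)$ is normally generated by the stabilizers for every smooth projective variety $Y$ with an action of $G$ if and only if $p\nmid|G|$.
\end{thm}

\begin{proof}
The case $p\nmid|G|$ is due to Biswas and Borne \cite{BB}. There $\pi_*$ is exact, so Lemma \ref{generated} applies, locally on $Y/G$, to any $\co_P$ on whose fibres the stabilizers act trivially.

Suppose that $G$ has an element $\sigma$ of order $p$. Choose $m\ge3$ prime to $p$. Let $C$ be the smooth projective curve defined by $y^p-y=x^m$, on which $\sigma$ acts by $y\mapsto y+1$. The quotient $x:C\to\PP^1$ is ramified at a single point $\infty$. If $v$ is the valuation and $t$ a uniformizer at this point, then $v(x)=-p$ and $v(\sigma t-t)=m+1$. The exponent of the different is $(m+1)(p-1)$, so
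\[
v(dx)=(m+1)(p-1)-2p\ge0 .
\]
The Laurent expansion of $x$ therefore has no term $t^{-i}$ with $0<i<p$. After scaling $t$, the function $f=x-t^{-p}$ is regular at $\infty$.

Let $P\to C$ be the $\alpha_p$-torsor given by $z^p=x$ away from $\infty$ and by $w^p=f$ near $\infty$, glued by $w=z-1/t$. The action of $\sigma$ lifts to $P$ through
\begin{equation}\label{lift}
\sigma z=z,\qquad\sigma w=w+\frac1t-\frac1{\sigma t},
\end{equation}
because $v(1/t-1/\sigma t)=m-1\geq0$. The torsor $P$ is not trivial, since $x$ is not a $p$-th power in $k(C)$.

Now put
\[
Y=\{\phi:G\to C\ :\ \phi(\sigma g)=\sigma\phi(g)\text{ for all }g\}\simeq C^{|G|/p},
\]
with the action $(h\phi)(g)=\phi(gh)$. Let $\mathrm{ev}_g:Y\to C$ be evaluation at $g$. The class of $\mathrm{ev}_g^*P$ in $H^1_{\rm fppf}(Y,\alpha_p)$ depends only on the coset $\langle\sigma\rangle g$. Let $P'$ represent the sum of these classes over all cosets. Its class is $G$-invariant. An $\alpha_p$-torsor over a reduced scheme has no non-trivial automorphism, so $P'$ descends to $[Y/G]$. The stabilizers act trivially on its fibres, as every homomorphism from a constant group to $\alpha_p$ is trivial.

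Define $j:C\to Y$ by $j(c)(\sigma^i)=\sigma^ic$ and $j(c)(g)=\infty$ for $g\notin\langle\sigma\rangle$. Then $j$ commutes with $\sigma$, and $j^*P'\simeq P$. The composite $C\to Y\to Y/G$ factors through $C/\langle\sigma\rangle=\PP^1$, over which all $\alpha_p$-torsors are trivial. Since $P$ is not trivial, $P'$ does not come from $Y/G$.
\end{proof}

\begin{exs}\label{exs}
(1) \emph{No fixed $n$ suffices in Corollary \ref{kempf}(2) or in Proposition \ref{torsors}.} Take $\cx=[C/\langle\sigma\rangle]$ and $P$ as above. By \eqref{lift}, the basis $1,w,\dots,w^{p-1}$ of $\co_P$ is invariant modulo $t^{m-1}$. So $\co_P$ is trivial on $\cx_{\infty,m-1}$, and at the other points the action is free. Yet $P$ does not descend, and $m$ can be arbitrarily large.

(2) \emph{Smoothness is needed in Theorem \ref{C}.} Let $G$ be the Frobenius kernel of an elliptic curve $Y$, acting by translations. Then $\Gamma=1$, but the torsor $Y\to Y/G$ shows that the cokernel of $q_\natural$ is not trivial. Dividing $G$ by the stabilizer subgroup schemes of the points does not give the cokernel either. Indeed, let $G=\ZZ/p\times\alpha_p$ act on the integral projective curve $P$ above. These subgroup schemes generate $\ZZ/p$, while $P/G=\PP^1$ has trivial $\pN$.

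(3) \emph{Theorems \ref{B} and \ref{C} fail for geometric quotients.} Let $r\ne p$ be a prime and $\zeta$ a primitive $r$-th root of unity. Let $Y\subset\mathbb A^r$ be the open set where at most one coordinate vanishes. Let $G$ be generated by the diagonal torus $T$ of $\mathrm{SL}_r$ and by
\[
\rho:(x_1,\dots,x_r)\longmapsto(x_2,\dots,x_r,\zeta x_1).
\]
Then $\rho$ normalizes $T$ and $\rho^r\in T$, so $\pi_0(G)=\ZZ/r$. Put $\delta=x_1\cdots x_r$. The torus acts simply transitively on each non-zero fibre of $\delta$, and on each of the $r$ disjoint components of its zero fibre in $Y$. The element $\rho$ multiplies $\delta$ by $\zeta$ and permutes these components cyclically. Hence $G$ acts freely, and $\Gamma=\ZZ/r$. The morphism $\delta^r:Y\to\mathbb A^1$ is faithfully flat, its fibres are the orbits, and $\delta^r$ generates the ring of invariants. It is therefore a geometric quotient. But $\mathbb A^1$ has no connected \'etale covering with group $\ZZ/r$, so $\Gamma$ is a quotient of neither $\FD(\mathbb A^1)$ nor $\pN(\mathbb A^1)$.
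\end{exs}

\begin{thebibliography}{ABETZ}

\bibitem[Al13]{Al13} J. Alper, \emph{Good moduli spaces for Artin stacks}, Ann. Inst. Fourier \textbf{63} (2013); arXiv:0804.2242.

\bibitem[Al14]{Al14} J. Alper, \emph{Adequate moduli spaces and geometrically reductive group schemes}, Algebr. Geom. \textbf{1} (2014); arXiv:1005.2398.

\bibitem[AHL]{AHL} J. Alper, J. Hall and D. B. Lim, \emph{Coherently complete algebraic stacks in positive characteristic}, arXiv:2309.01388.

\bibitem[ABETZ]{ABETZ} M. Antei, I. Biswas, M. Emsalem, F. Tonini and L. Zhang, \emph{Nori fundamental gerbe of essentially finite covers and Galois closure of towers of torsors}, Selecta Math. \textbf{25} (2019).

\bibitem[Ar]{Ar} M. A. Armstrong, \emph{The fundamental group of the orbit space of a discontinuous group}, Proc. Cambridge Philos. Soc. \textbf{64} (1968), 299--301.

\bibitem[BB]{BB} I. Biswas and N. Borne, \emph{The Nori fundamental gerbe of tame stacks}, arXiv:1502.07023.

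\bibitem[BHS]{BHS} I. Biswas, P. H. Hai and J. P. dos Santos, \emph{On the fundamental group schemes of certain quotient varieties}, Tohoku Math. J. \textbf{73} (2021), 565--595. We refer to the corrected version of 2024, arXiv:1809.06755.

\bibitem[BH]{BH} I. Biswas and A. Hogadi, \emph{On the fundamental group of a variety with quotient singularities}, arXiv:1311.6086.

\bibitem[BHP]{BHP} I. Biswas, A. Hogadi and A. J. Parameswaran, \emph{Fundamental group of a geometric invariant theoretic quotient}, arXiv:1410.5156.

\bibitem[BV]{BV} N. Borne and A. Vistoli, \emph{The Nori fundamental gerbe of a fibered category}, J. Algebraic Geom. \textbf{24} (2015); arXiv:1204.1260.

\bibitem[DM]{DM} P. Deligne and J. S. Milne, \emph{Tannakian categories}, in Lecture Notes in Math. \textbf{900}, Springer, 1982.

\bibitem[dS07]{dS07} J. P. dos Santos, \emph{Fundamental group schemes for stratified sheaves}, J. Algebra \textbf{317} (2007), 691--713.

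\bibitem[dS15]{dS15} J. P. dos Santos, \emph{The homotopy exact sequence for the fundamental group scheme and infinitesimal equivalence relations}, Algebr. Geom. \textbf{2} (2015).

\bibitem[DN]{DN} J.-M. Drezet and M. S. Narasimhan, \emph{Groupe de Picard des vari\'et\'es de modules de fibr\'es semi-stables sur les courbes alg\'ebriques}, Invent. Math. \textbf{97} (1989), 53--94.

\bibitem[Gi]{Gi} D. Gieseker, \emph{Flat vector bundles and the fundamental group in non-zero characteristics}, Ann. Scuola Norm. Sup. Pisa \textbf{2} (1975), 1--31.

\bibitem[La]{La} A. Langer, \emph{Relative Gieseker's problem on $F$-divided bundles}, arXiv:2510.10583.

\bibitem[LZ]{LZ} A. Langer and L. Zhang, \emph{$F$-divided bundles on normal $F$-finite schemes}, arXiv:2510.10582.

\bibitem[LW]{LW} L. Li and H. Wang, \emph{Exact sequences of fundamental group schemes for $G$-torsors}, arXiv:2608.09757.

\bibitem[Ma]{Ma} H. Matsumura, \emph{Commutative algebra}, second edition, Benjamin/Cummings, 1980.

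\bibitem[NF]{NF} \emph{On numerically flat bundles on GIT quotients}, preprint, arXiv:2612.41353.

\bibitem[Noo]{Noo} B. Noohi, \emph{Fundamental groups of algebraic stacks}, J. Inst. Math. Jussieu \textbf{3} (2004); arXiv:math/0201021.

\bibitem[No]{No} M. V. Nori, \emph{The fundamental group-scheme}, Proc. Indian Acad. Sci. Math. Sci. \textbf{91} (1982), 73--122.

\bibitem[SZ]{SZ} X. Sun and L. Zhang, \emph{The \'etale fundamental group and $F$-divided sheaves in characteristic $p>0$}, arXiv:2509.24360.

\bibitem[TZ]{TZ} F. Tonini and L. Zhang, \emph{Algebraic and Nori fundamental gerbes}, arXiv:1605.01332.

\bibitem[Wa]{Wa} W. C. Waterhouse, \emph{Introduction to affine group schemes}, Springer, 1979.

\bibitem[Wi]{Wi} M. Wibmer, \emph{A remark on torsors under affine group schemes}, Transform. Groups, published online in 2022.

\end{thebibliography}
\end{document}
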